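\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}
\newtheorem{defi}{Definition}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rmk}{Remark}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\vep}{\varepsilon}
\newcommand{\lr}[1]{\langle #1\rangle}
\newcommand{\cP}{\mathcal P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\Ma}{\mathrm{Ma}}
\newcommand{\err}{\mathrm{err}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\step}[1]{\smallskip\noindent\underline{\it #1}}

\begin{document}

\title[Tails of Landau shock profiles]{Sharp tail estimates for shock profiles
of the Landau equation with Coulomb potential}
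\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the far field of planar shock profiles for the Landau equation with
Coulomb potential. From the degeneracy of the collision operator at high
velocity we deduce, for every profile and every shock strength, that
(i) the velocity tail is Gaussian with an explicit temperature, which exceeds
the downstream temperature exactly when the Mach number exceeds $\sqrt{21/5}$;
(ii) the distance to the upstream Maxwellian is
$\exp(-(c_-+o(1))|x|^{1/2})$, with an explicit constant $c_-$.
In particular, no profile converges exponentially fast to both end states.
Downstream we prove the corresponding upper bound, and show that it is attained
above the critical Mach number. The results apply to the weak shocks
constructed by Albritton, Bedrossian and Novack.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

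\section{Introduction}

In the frame of the shock, a planar shock wave in a one-species plasma is
described by a solution of the steady Landau equation
\begin{equation}\label{Landau}
v_1\pa_xF=Q(F,F),\qquad x\in\R,\ v\in\R^3,
\end{equation}
which joins a cold Maxwellian $M_-$ at $x=-\infty$ to a hot Maxwellian $M_+$ at
$x=+\infty$. In the Navier--Stokes description the end states are approached
exponentially fast \cite{Gi}. With Coulomb collisions, however, a particle of
speed $|v|$ has a mean free path of order $|v|^4$, so fast particles carry the
influence of the shock very far. Our aim is to measure this effect exactly.

\subsection{Collision operator and shock profiles}
Let $a(z)=|z|^{-3}(|z|^2I-z\otimes z)$, $A[G]=a*_vG$ and
$B[G]=\na\cdot A[G]=-2(|z|^{-3}z)*_vG$. The collision operator is
\[
Q(G,H)=\na\cdot\big(A[G]\na H-B[G]H\big)=A[G]:D^2H+8\pi GH .
\]
A different constant in front of $Q$ only rescales $x$. The end states are
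\[
M_\pm(v)=\rho_\pm(2\pi T_\pm)^{-3/2}e^{-|v-u_\pm e_1|^2/(2T_\pm)} .
\]
The Mach number is $\Ma=u_-/\sqrt{5T_-/3}>1$, and the Rankine--Hugoniot
relations read
\begin{equation}\label{RH}
\frac{u_-}{u_+}=\frac{\rho_+}{\rho_-}=\frac{4\Ma^2}{\Ma^2+3},\qquad
5(T_+-T_-)=u_-^2-u_+^2 .
\end{equation}
They imply $T_-<T_+$ and $0<u_+<\sqrt{5T_+/3}$. For a function of $v$ we put
\[
\|h\|:=\sup_v\,\lr{v}^7|h(v)|,\qquad \lr v=(1+|v|^2)^{1/2}.
\]

\begin{defi}[Shock profile]\label{defprofile}
A shock profile is a positive $C^2$ solution $F$ of \eqref{Landau} such that
$\sup_x\|F(x)\|<\infty$ and $\|F(x)-M_\pm\|\to0$ as $x\to\pm\infty$.
\end{defi}

No smallness, Gaussian decay or rate of convergence is assumed. For fixed $M_-$
and every small amplitude $\alpha=\Ma-1$, Albritton, Bedrossian and Novack
\cite{ABN} construct a smooth solution of \eqref{Landau} with these limits,
for which $\sup_x\|F(x)-M_-\|\to0$ as $\alpha\to0$. We use nothing else from
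their paper. Such solutions are positive (Remark \ref{positive}), so they are
shock profiles in our sense.

\subsection{Basic notation}
$(i)$ The symbols $\na$ and $D^2$ act on $v$. We write $t^+=\max\{t,0\}$.
The constants $c,C>0$ may depend on $F$ and on parameters already fixed.

$(ii)$ In each argument we choose a centre $u\in\R$ and set
\[
w=v-ue_1,\qquad r=|w|,\qquad \omega=w/r,\qquad E=r^2/2,\qquad d_\pm=u_\pm-u .
\]

$(iii)$ We write $A=A[F(x,\cdot)]$ and
\[
\cP=v_1\pa_x-A:D^2,\qquad
\cH[W]=-re^{W}\cP e^{-W}=r\big(\cP W+A\na W\cdot\na W\big).
\]
Thus \eqref{Landau} becomes $\cP F=8\pi F^2$.

\subsection{Purpose and related topics}
Weak shock profiles for the Boltzmann equation with angular cutoff were
constructed by Caflisch and Nicolaenko \cite{CN}. For hard spheres they
converge exponentially; see also \cite{LY,MZ}. For softer interactions the
estimates of \cite{CN} contain a stretched exponential in $x$, in line with a
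formal prediction of Lyubarskii \cite{Ly}. For the Coulomb Landau equation,
the closest work is \cite{ABN}, where the decay obtained is of the form
$\exp(-\delta|\alpha x|^{1/2})$. Stretched exponentials in time occur for the
same reason \cite{SG,DHLX}. The estimates on shock profiles just quoted are
upper bounds, and they leave the following question open.

\smallskip
\noindent{\bf Question 1.1.} {\it Is the slow decay a property of the Landau
shock, or only of the estimates? What are the true decay rates of the profile
in $x$ and in $v$?}
\smallskip

We know of no earlier rigorous lower bound on $F-M_\pm$ for the Landau
equation.

Our starting point is an idea of He and Ji \cite{HJ}, who study the smoothing
effect for the non-cutoff Boltzmann equation with soft potentials. They observe
that on the shell $|v|\sim R$ collisions are too weak to damp frequencies below
a threshold tied to $R$. What a slowly decaying datum stores in that shell
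therefore survives, and optimizing over $R$ limits the gain of regularity.
Here distance takes the place of frequency. The role of the slowly decaying
datum is played by the hot tail inside the shock, which decays slowly in
comparison with $M_-$.

The $L^2$ estimates of \cite{HJ} detect polynomially small quantities, while
ours are exponentially small. We therefore use barriers, as \cite{CSS} does for
Gaussian upper bounds, together with the logarithmic transformation of large
deviation theory \cite{ES}. The long-range transport of heat by fast particles
is well known in plasma physics \cite{GI}.

\subsection{Informal analysis of a toy model}
This subsection is heuristic and is not used in the proofs. Freeze the
background at an end state $(\rho,u,T)$ and keep only the fast particles flying
straight away from the shock. At distance $y$ their density solves, to leading
order,
\[
E\,\pa_yf=\rho\,\pa_E(f+T\pa_Ef).
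\]

\step{Step 1.} If $T=0$, then $E^2+2\rho y$ is constant along characteristics.
The shell $|v|\sim R$ is thus undisturbed for $y\ll R^4$, and a tail
$e^{-E/T_*}$ at $y=0$ produces a perturbation of size
$e^{-\sqrt{2\rho y}/T_*}$.

\step{Step 2.} For $T>0$, the ansatz $f=e^{-S}$ leads to
$E\,\pa_yS=\rho\,\pa_ES\,(1-T\pa_ES)$. The solution with $S(0,E)=E/T_*$ is
\begin{equation}\label{Jstar}
S=\max_{0\le q\le q_*}\Big\{qE+2\sqrt{\rho yJ_*(q)}\Big\},\qquad
J_*(q):=\int_q^{q_*}s(1-Ts)\,ds,\qquad q_*:=\frac1{T_*}.
\end{equation}
This suggests the decay $\exp(-2\sqrt{\rho yJ_*(0)})$.

\step{Step 3.} A Gaussian tail with centre $u$ and temperature $\widetilde T$
is damped in all directions by $M_\pm$ when
$\widetilde T>T_\pm+(u-u_\pm)^2/2$. So we expect
$T_*=\min_u\max_\pm\{T_\pm+(u-u_\pm)^2/2\}$.

\subsection{Main results}
Define
\begin{equation}\label{Tstar}
u_*=u_++\frac{(3u_--7u_+)^+}{10},\qquad T_*=T_++\frac{(u_*-u_+)^2}2,\qquad
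c_\pm=\frac1{T_*}\sqrt{2\rho_\pm\Big(1-\frac{2T_\pm}{3T_*}\Big)} .
\end{equation}
By \eqref{RH}, $T_*>T_+$ if and only if $\Ma^2>21/5$. Also by \eqref{RH},
\[
T_-+\tfrac12(u_*-u_-)^2-T_*
=(u_--u_+)\Big(\frac{3u_--7u_+}{10}-(u_*-u_+)\Big).
\]
Consequently
\begin{equation}\label{minmax}
T_\pm+\tfrac12(u_*-u_\pm)^2\le T_* .
\end{equation}
If $T_*>T_+$, equality holds for both signs and $u_+<u_*<u_-$.

\begin{thm}[Temperature of the tail]\label{thmv}
Let $F$ be a shock profile. For every $\vep>0$ there is $C$ such that, for all
$(x,v)$,
\[
C^{-1}\exp\Big(-\Big(\frac1{2T_*}+\vep\Big)|v|^2-\frac{C|x|}{\lr v^2}\Big)
\le F(x,v)\le C\exp\Big(-\Big(\frac1{2T_*}-\vep\Big)|v|^2\Big).
\]
\end{thm}

\begin{thm}[Convergence to the end states]\label{thmx}
Let $F$ be a shock profile and $1\le p\le\infty$.
\begin{itemize}
\item[(i)] For every $\vep>0$,
$\|F(x)-M_\pm\|\le C_\vep e^{-(c_\pm-\vep)\sqrt{|x|}}$ for $\pm x\ge0$.
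\item[(ii)] $\displaystyle\lim_{x\to-\infty}|x|^{-1/2}
\log\|F(x)-M_-\|_{L^p_v}=-c_-$.
\item[(iii)] If $\Ma^2>21/5$, then also
$\displaystyle\lim_{x\to+\infty}x^{-1/2}\log\|F(x)-M_+\|_{L^p_v}=-c_+$.
\end{itemize}
\end{thm}

\begin{cor}\label{corweak}
For the weak shocks of \cite{ABN},
$|v|^{-2}\log F(x,v)\to-1/(2T_+)$ as $|v|\to\infty$ for each $x$, and
\[
\|F(x)-M_-\|_{L^p_v}
=\exp\bigg(-\frac{1+o(1)}{T_+}\sqrt{2\rho_-\Big(1-\frac{2T_-}{3T_+}\Big)|x|}\bigg)
\qquad\text{as }x\to-\infty .
\]
\end{cor}

We add three comments.

\smallskip\noindent$\bullet$ {\it On the rate.} The exponent $1/2$ cannot be
improved, however weak the shock. As $\alpha\to0$, both constants $c_\pm$ tend
to $\sqrt{2\rho_-/3}/T_->0$. So the true rate, unlike the known upper bound,
does not degenerate with the amplitude.

\smallskip\noindent$\bullet$ {\it On the critical Mach number.} For
$\Ma^2>21/5$ the tail is hotter than both end states, so $F$ is not bounded by
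any multiple of $M_-+M_+$. The mechanism is first-order Fermi acceleration
\cite{Be}. A particle which crosses the converging flow back and forth gains
energy, and above the threshold this gain beats the collisional drag.

\smallskip\noindent$\bullet$ {\it On what is not proved.} For $\Ma^2\le21/5$ we
have only the upper bound at $x=+\infty$. We do not construct strong shocks:
beyond the range of \cite{ABN}, the theorems describe any profile that exists.
The lower bounds concern $F$ itself, not each hydrodynamic field separately.

\subsection{Organization of the paper}
Section \ref{secpre} contains the large-velocity expansion of the coefficients
and the comparison tools. Theorem \ref{thmv} is proved in Section \ref{secv}.
The upper and lower bounds of Theorem \ref{thmx} are proved in Sections
\ref{secup} and \ref{seclow}. The Appendix contains a Liouville lemma for the
linearized equation and two standard facts.

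\section{Large-velocity expansion, comparison principles and their
applications}\label{secpre}

\subsection{Expansion of the coefficients}

\begin{lem}\label{expansion}
Let $\|G\|<\infty$, $r\ge1$, $\beta\in\R$, $\xi\in\R^3$ and $w_*=v_*-ue_1$. Then
\begin{align*}
r\tr A[G]&=2\int G\,dv_*+O\big(\|G\|/r\big),\\
rA[G](\beta w+\xi)\cdot(\beta w+\xi)
&=\int|\omega\wedge(\xi+\beta w_*)|^2G(v_*)\,dv_*
+O\big((\beta^2+|\xi|^2)\|G\|/r\big).
\end{align*}
\end{lem}

\begin{proof}
Since $a(z)z=0$,
\[
a(w-w_*)(\beta w+\xi)\cdot(\beta w+\xi)
=a(w-w_*)(\xi+\beta w_*)\cdot(\xi+\beta w_*).
\]
Now replace $a(w-w_*)$ by $a(w)$, and use $r\tr a(w)=2$ and
$ra(w)\zeta\cdot\zeta=|\omega\wedge\zeta|^2$. For $|w_*|\le r/2$ we have
$|a(w-w_*)-a(w)|\le C|w_*|r^{-2}$, and $\lr{w_*}^{3-7}$ is integrable. The
remaining region is controlled by
$\int_{|w_*|>r/2}(|w-w_*|^{-1}+r^{-1})\lr{w_*}^{-5}dw_*\le Cr^{-3}$.
\end{proof}

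A profile is positive and continuous and has Maxwellian limits. Hence for
$G=F(x,\cdot)$ the last integral in Lemma \ref{expansion} is a positive
definite form in $(\beta,\xi)$, $\xi\perp\omega$, uniformly in $x$ and
$\omega$. So there is $K_0$ such that, for $r\ge K_0$ and $\xi\perp w$,
\begin{equation}\label{elliptic}
c(\beta^2+|\xi|^2)\le rA(\beta w+\xi)\cdot(\beta w+\xi)\le C(\beta^2+|\xi|^2),
\qquad c\le r\tr A\le C .
\end{equation}
Enlarging $K_0$, we also have $rA_{11}\ge c$ when $|v_1|\le1$. Put
\[
\err_\pm:=r^{-1}+\|F(x)-M_\pm\| .
\]

\begin{lem}\label{hamiltonian}
Let $W=\Gamma(x,E)+P(v)$ and $\beta=\pa_E\Gamma$. At a point with $r\ge K_0$,
suppose that $|\beta|+|\na P|\le N$, $|\pa_E^2\Gamma|\le N/r$ and
$D^2P\le(N/r)I$. Then, for either sign,
\begin{equation}\label{Hlower}
\cH[W]\ge rv_1\pa_xW
+\rho_\pm\Big(|\omega\wedge(\na P+\beta d_\pm e_1)|^2-2\beta(1-T_\pm\beta)\Big)
-C_N\err_\pm .
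\end{equation}
If $P=0$, then more precisely
\begin{equation}\label{Hexact}
\cH[W]=rv_1\pa_xW
+\rho_\pm\Big(\beta^2d_\pm^2|\omega\wedge e_1|^2-2\beta(1-T_\pm\beta)\Big)
+O_N\big(|\beta|\err_\pm+|\pa_E^2\Gamma|\big).
\end{equation}
\end{lem}

\begin{proof}
We have $\na W=\beta w+\na P$ and
$A:D^2W=\beta\tr A+\pa_E^2\Gamma\,Aw\cdot w+A:D^2P$. Moreover
$rA:D^2P\le CN/r$, because $A\ge0$. It remains to apply Lemma \ref{expansion},
together with
\[
\int|\omega\wedge(\xi+\beta w_*)|^2M_\pm\,dv_*
=\rho_\pm\big(|\omega\wedge(\xi+\beta d_\pm e_1)|^2+2T_\pm\beta^2\big).\qedhere
\]
\end{proof}

\subsection{Comparison principles}
We call a continuous function $G$ a {\it supersolution} of $\cP-V$ if, near
each point, there is a $C^2$ function $\widetilde G\ge G$ which equals $G$ at
that point and satisfies $(\cP-V)\widetilde G\ge0$ there.

\begin{lem}\label{comparison}
Let $V=0$ or $V=8\pi F$. Let $\Omega=I\times\{r>K\}$, where $I$ is $\R$ or an
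open half-line and $K$ is large. Suppose that $G\in C(\overline\Omega)$ is a
supersolution of $\cP-V$ in $\Omega$, that $G\ge0$ on $\pa\Omega$, and that
$G\ge-Cr^{-5}$. Then $G\ge0$. The same holds with a Maxwellian in place of $F$
in $\cP$ and $V$.
\end{lem}

\begin{proof}
By \eqref{elliptic}, for $j=1,5$ and $r$ large,
\[
-A:D^2r^{-j}=jr^{-j-2}\tr A-j(j+2)r^{-j-4}Aw\cdot w\ge c_0r^{-j-3}.
\]
Let $\Theta=r^{-1}+\frac{c_0}4\lr xr^{-5}$. Then
$|v_1\pa_x\Theta|\le\frac{c_0}2r^{-4}$ and $V\le Cr^{-7}$, so
$(\cP-V)\Theta>0$ for $r$ large. Also $r^{-5}/\Theta\to0$ as
$|x|+r\to\infty$. If $G$ is negative somewhere, $G/\Theta$ therefore has a
minimum $-\mu<0$ inside $\Omega$. At that point $\widetilde G+\mu\Theta$ has a
local minimum equal to zero, whence $(\cP-V)(\widetilde G+\mu\Theta)\le0$. This
is a contradiction.
\end{proof}

\begin{lem}\label{touching}
Let $G>0$ be a supersolution of $\cP$. Then $-\log G-W$ has no local maximum at
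a point where one of the following holds:
\begin{itemize}
\item[(a)] $W$ is $C^1$ in $x$ and $C^2$ in $v$ nearby, and $\cH[W]>0$;
\item[(b)] $v\in\R e_1$, and $W+k\operatorname{dist}(v,\R e_1)$ is
differentiable at the point for some $k>0$.
\end{itemize}
\end{lem}

\begin{proof}
At such a maximum, $-\log\widetilde G-W$ has a local maximum too. In case (a)
this gives $\cH[W]\le\cH[-\log\widetilde G]\le0$. In case (b), a differentiable
function plus $k\operatorname{dist}(v,\R e_1)$ would have a local maximum on
the axis, which is impossible.
\end{proof}

\subsection{Two applications}

\begin{lem}\label{crude}
There is $C_1$ such that $-\log F\le C_1(E+1)$ on $\R\times\R^3$.
\end{lem}

\begin{proof}
By \eqref{elliptic}, $\cH[NE]=N^2rAw\cdot w-Nr\tr A>0$ for $r\ge K_0$ and $N$
large. Thus $\cP(F-ce^{-NE})\ge0$. Since $\inf_{r\le K}F>0$, Lemma
\ref{comparison} applies for small $c$.
\end{proof}

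\begin{rmk}\label{positive}
Let $F$ be a solution of unknown sign with $\sup_x\|F(x)-M_-\|$ small. By Lemma
\ref{expansion}, \eqref{elliptic} holds with constants depending only on $M_-$.
Hence $K$ in the last proof can be fixed in advance, and $\inf_{r\le K}F>0$ by
smallness. Since $\cP F=8\pi F^2\ge0$, that proof gives $F>0$. So Corollary
\ref{corweak} follows from Theorems \ref{thmv} and \ref{thmx}.
\end{rmk}

We know almost nothing about $F$ inside the shock layer. The next lemma shows
that this does not matter, because fast particles spend little time there.

\begin{lem}\label{corrector}
Given $L,N,\delta>0$, there are $K$ and a smooth function $\eta$ on
$\R\times\{r\ge K\}$, with $|\eta|\le r$, such that
\[
\pm\big(\cH[W\pm\eta]-\cH[W]\big)\ge N\mathbf 1_{|x|\le L}-\delta
\qquad\text{wherever }\ rA\na W\cdot\na W\le N .
\]
\end{lem}

\begin{proof}
Let $h$ be smooth, bounded and nondecreasing, with $h(x)=x$ on $[-L,L]$. For
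$\mu,\nu\in(0,1/2)$ set
\[
\eta=\eta_1+\eta_2,\qquad \eta_1=-\mu\sqrt{\nu^2+v_1^2},\qquad
\eta_2=\frac{2Nh(x)}{r}\,\frac{v_1}{\nu^2+v_1^2}.
\]
Then $r\cP\eta_1=rA_{11}\mu\nu^2(\nu^2+v_1^2)^{-3/2}\ge0$. For $|v_1|\le\nu$
this is at least $c\mu/\nu$, and so at least $N$ if $\nu$ is small in terms of
$\mu$. Next, $rv_1\pa_x\eta_2$ is nonnegative, and it is at least $N$ when
$|x|\le L$ and $|v_1|\ge\nu$. Finally, $\eta_2$, $\na\eta_2$ and $D^2\eta_2$
are $O(1/r)$. So for $K$ large,
\[
|\eta|\le r,\qquad|\na\eta|\le2\mu,\qquad
r\cP\eta\ge N\mathbf 1_{|x|\le L}-\mu .
\]
We have
$\cH[W\pm\eta]-\cH[W]=\pm r\cP\eta\pm2rA\na W\cdot\na\eta+rA\na\eta\cdot\na\eta$.
By the Cauchy--Schwarz inequality the last two terms are bounded by
$C(1+\sqrt N)\mu$. It suffices to take $\mu$ small.
\end{proof}

\section{Proof of Theorem \ref{thmv}: temperature of the tail}\label{secv}

A change of centre changes $E$ by $O(\lr v)$, which the term $\vep|v|^2$
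absorbs. So we may choose $u$ freely.

\subsection{Upper bound}
Take $u=u_*$ and $0<q<1/T_*$. By \eqref{Hexact} and \eqref{minmax},
\[
\cH[qE]\le-2\rho_\pm q(1-qT_*)+C\err_\pm .
\]
Hence, for $r$ large, $\cH[qE]$ is bounded above, and $\cH[qE]\le-2c$ for
$|x|\ge L$ with some $L$. Lemma \ref{corrector} gives $\eta$ such that
$\cH[qE-\eta]\le-c$ for all $x$ and all $r\ge K$. After enlarging $K$, the
function $\Phi=e^{-qE+\eta}$ satisfies
\[
\cP\Phi\ge cr^{-1}\Phi\ge8\pi F\Phi .
\]
Apply Lemma \ref{comparison} to $C\Phi-F$ with $V=8\pi F$. This gives
$F\le Ce^{-qE+r}$, which is the upper bound.

\subsection{Lower bound}
Fix $q>1/T_*$ and $\vep\in(0,1)$.

\step{Step 1: The barrier.}
If $T_*>T_+$, take $u=u_*$, so that $d_+<0<d_-$ and $T_\pm+d_\pm^2/2=T_*$. If
$T_*=T_+$, take any $u<u_-$ with $T_-+d_-^2/2\ge T_*$. Put
\[
p_\pm=-2\rho_\pm qd_\pm ,
\]
except that when $T_*=T_+$ we let $p_+$ be a small positive number chosen
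below. In both cases $p_-<0<p_+$. Fix a smooth $b\ge0$ with $b'=p_\pm$ for
$\pm x\ge1$, so that $b\to+\infty$ at both ends.

Define the latitude $\vartheta\in[-\pi/2,\pi/2]$ by $\sin\vartheta=\omega_1$.
For large $\kappa$ and $R$, on $\cD=\R\times\{\vep R\le r\le2R\}$, set
\[
W=qE+\frac{C_1}{R^4}\Big(\big(E-\tfrac12R^2\big)^+\Big)^3+\frac{\kappa b(x)}{R^2}+P,
\qquad P=\frac{\kappa r^3\vartheta^2}{2R^2},
\]
where $C_1$ comes from Lemma \ref{crude}. In the notation of Lemma
\ref{hamiltonian}, $\beta\in[q,q+7C_1]$. Off the axis we have
$|\na P|\le C\kappa$ and $D^2P\le(C\kappa/R)I$. Indeed, the only unbounded
eigenvalue of the spherical Hessian of $\vartheta^2$ is
$-2\vartheta\tan\vartheta\le0$. On the axis, case (b) of Lemma \ref{touching}
holds.

\step{Step 2: The differential inequality.}
Write $\lambda=\kappa r^2/R^2\in[\kappa\vep^2,4\kappa]$ and
$s=\lambda\vartheta$. Along the unit vector tangent to the meridian, $\na P$
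has component $s$ and $e_1$ has component $\cos\vartheta$. Also
$rv_1\pa_xW=\lambda b'\sin\vartheta+O_\kappa(1/R)$. So \eqref{Hlower} gives, for
$\pm x\ge1$,
\[
\cH[W]\ge\rho_\pm\Xi_\pm-C_\kappa\err_\pm,\qquad
\Xi_\pm:=\frac{p_\pm}{\rho_\pm}\lambda\sin\vartheta
+(s+\beta d_\pm\cos\vartheta)^2-2\beta(1-T_\pm\beta).
\]
We claim that $\Xi_\pm\ge c>0$ for suitable parameters.

Consider first a side on which $p_\pm=-2\rho_\pm qd_\pm$, and drop the index.
Since $|\lambda\sin\vartheta|\le|s|$, we have $\Xi\ge s^2-C|s|-C\ge1$ for
$|s|\ge s_0$, with $s_0$ independent of $\kappa$. If $|s|\le s_0$, then
$|\vartheta|\le s_0/\lambda$, and
\begin{align*}
\Xi&=-2qds+(s+\beta d)^2-2\beta(1-T\beta)+O(\lambda^{-2})\\
&=\big(s+(\beta-q)d\big)^2+m(\beta)+O(\lambda^{-2}),
\qquad m(\beta):=d^2(2q\beta-q^2)-2\beta+2T\beta^2 .
\end{align*}
Now $q(T+d^2/2)\ge qT_*>1$. Hence $m(q)=2q\big(q(T+d^2/2)-1\big)>0$, and
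$m'(\beta)\ge4q(T+d^2/2)-2>0$ for $\beta\ge q$. The claim follows on this side
once $\kappa$ is large. We fix such a $\kappa$.

There remains the downstream side when $T_*=T_+$. There
$\Xi_+\ge-4\kappa p_+/\rho_++2q(qT_+-1)$, which is positive for $p_+$ small.
This proves the claim.

Therefore there is $L$ such that, for large $R$ and off the axis,
$\cH[W]\ge c$ for $|x|\ge L$. For $|x|\le L$, \eqref{Hlower} gives
$\cH[W]\ge-C$. The quantity $rA\na W\cdot\na W$ is bounded, and all these
constants are independent of $R$. Lemma \ref{corrector} thus provides $\eta$
with $\cH[W+\eta]>0$ in $\cD$ off the axis, for all large $R$.

\step{Step 3: Conclusion.}
By Lemma \ref{crude}, the function $-\log F-W-\eta$ tends to $-\infty$ as
$|x|\to\infty$ in $\cD$. By Lemma \ref{touching}, its maximum is attained on
$\pa\cD$. For $R$ large, Lemma \ref{crude} shows that it is negative on $r=2R$
and at most $C_1\vep^2R^2$ on $r=\vep R$. Evaluating at $r=R$, we find
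\[
-\log F\le\tfrac12qR^2+C_1\vep^2R^2+C\big(R+|x|R^{-2}\big).
\]
Here $q>1/T_*$ and $\vep$ are arbitrary, and $C_1$ does not depend on them.
Bounded velocities are covered by Lemma \ref{crude}. This proves the lower
bound. \qed

\section{Proof of Theorem \ref{thmx} (I): upper bound in the far field}\label{secup}

In this section and the next we fix a sign and write
\[
y=\pm x,\qquad(\rho,u,T,M)=(\rho_\pm,u_\pm,T_\pm,M_\pm),\qquad g=F-M .
\]
The centre is $u_\pm$, so $d_\pm=0$. Since $Q(M,M)=0$,
\begin{equation}\label{eqg}
\cP g=8\pi Fg+Q(g,M),\qquad|Q(g,M)|\le C\|g(x)\|\lr v^2M .
\end{equation}

\subsection{A family of supersolutions}
Fix $0\le q_0<q_1<1/T$ and $0<\rho'<\rho$. Put
$J(q)=\int_q^{q_1}s(1-Ts)\,ds$ and $\sigma=2\sqrt{\rho'J(q_0)}$. For $y\ge0$
define
\[
\Phi_q(y,v)=\lr w^{-7}e^{-qE-2\sqrt{\rho'yJ(q)}},\qquad
\Phi=\min_{q_0\le q\le q_1}\Phi_q .
\]
Then
\begin{equation}\label{Phisize}
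\lr w^{-7}e^{-\sigma\sqrt y-q_1E}\le\Phi\le\lr w^{-7}e^{-\sigma\sqrt y-q_0E}.
\end{equation}

\begin{lem}\label{super}
There are $L,K,c>0$ with the following property. Let $y>0$ and $r\ge K$, and
let $q$ realize the minimum at $(y,v)$. Then at $(y,v)$, and for every $x'$
with $\pm x'\ge L$,
\[
-A(x',v):D^2\Phi_q-|v_1|\,|\pa_y\Phi_q|\ge cr^{-3}\Phi_q .
\]
\end{lem}

\begin{proof}
The number $q$ maximizes $qE+2\sqrt{\rho'yJ(q)}$. The derivative of this
function tends to $-\infty$ at $q_1$. Hence $q<q_1$, and the derivative at $q$
is nonpositive:
\[
E\sqrt{\rho'J(q)/y}\le\rho'q(1-Tq).
\]
Let $\beta=\pa_E(-\log\Phi_q)=q+7/(1+2E)$. Below, $o(1)$ tends to zero as
$L,K\to\infty$, uniformly in $y$ and $q$. The last inequality gives
\[
r|v_1|\,|\pa_y\log\Phi_q|\le(2+o(1))\rho'q(1-Tq)
\le2\rho'\beta(1-T\beta)+o(1)\beta .
\]
Since $|\pa_E\beta|\le C\beta r^{-2}$, \eqref{Hexact} gives
\[
-rA:D^2\Phi_q/\Phi_q=2\rho\beta(1-T\beta)+o(1)\beta .
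\]
The difference of the two is at least $c\beta\ge cr^{-2}$, because $\rho'<\rho$
and $Tq_1<1$.
\end{proof}

\subsection{Control of the bounded velocities}
The barrier works only for large $r$. We treat the remaining velocities by
compactness and a Liouville lemma.

\begin{prop}\label{propup}
Let $q_0=0$ and $q_1<1/T_*$. Then $|g|\le C\Phi$ for $y\ge0$.
\end{prop}

This implies Theorem \ref{thmx}(i). Indeed
$\|g(x)\|\le Ce^{-\sigma\sqrt y}$ by \eqref{Phisize}, and
$\sigma\to2\sqrt{\rho J_*(0)}=c_\pm$ as $q_1\to1/T_*$ and $\rho'\to\rho$.

\begin{proof}
Write $y\wedge n=\min\{y,n\}$ and set
\[
N_n=\sup_{y\ge0,\ v\in\R^3}\frac{|g(x,v)|}{\Phi(y\wedge n,v)} .
\]
The sequence $N_n$ is nondecreasing, and it suffices to show that it is
bounded. Suppose that $N_n\to\infty$.

By Theorem \ref{thmv} and $T\le T_*$, we have $|g|\le Ce^{-q_2E}$ for some
$q_2>q_1$. Also $\|g(x)\|\to0$. So by \eqref{Phisize} each supremum is attained,
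at some point $(x_n,v_n)$. On any bounded range of $y$ the quotient is bounded
independently of $n$. Hence $y_n=\pm x_n\to\infty$.

\step{Step 1: The velocities $v_n$ are bounded.}
Let $\varsigma$ be the sign of $g(x_n,v_n)$, and let $q$ realize the minimum at
$(y_n\wedge n,v_n)$. Then $\varsigma g\le N_n\Phi_q(y\wedge n,v)$, with
equality at $(x_n,v_n)$. At that point
\[
D^2(\varsigma g)\le N_nD^2\Phi_q,\qquad|\pa_xg|\le N_n|\pa_y\Phi_q| ,
\]
where $\Phi_q$ is evaluated at $(y_n\wedge n,v_n)$. If $y_n=n$, the second
inequality follows from the two one-sided derivatives. If $r\ge K$ at $v_n$ and
$n$ is large, Lemma \ref{super} gives
\[
\varsigma\cP g\ge cr^{-3}N_n\Phi_q .
\]
On the other hand, $\|g(x_n)\|\le CN_ne^{-\sigma\sqrt{y_n\wedge n}}$. So
\eqref{eqg} and \eqref{Phisize} give
\[
|\cP g|\le C\big(r^{-7}+r^9e^{-(1/T-q_1)E}\big)N_n\Phi_q .
\]
These two inequalities are incompatible for large $r$.

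\step{Step 2: Passage to the limit.}
Let $h_n(x,v)=N_n^{-1}e^{\sigma\sqrt{y_n\wedge n}}g(x_n+x,v)$. By
\eqref{Phisize} and Step 1, $|h_n(0,v_n)|\ge c$. Since
$y_n\wedge n\to\infty$, we also have $|h_n|\le(1+o(1))\lr w^{-7}$, locally
uniformly in $x$. Moreover
\[
v_1\pa_xh_n=Q(F_n,h_n)+Q(h_n,M),\qquad F_n=F(x_n+\cdot,\cdot).
\]
The coefficients $A[F_n]$, $B[F_n]$ and $F_n$ converge locally uniformly to
those of $M$. The term $Q(h_n,M)$ is locally bounded, uniformly in $n$. By Lemma
\ref{holder}, a subsequence of $h_n$ converges locally uniformly to some
$h\not\equiv0$, and $|h|\le\lr w^{-7}$.

Writing $Q(F_n,h_n)=D^2:(A[F_n]h_n)-2\na\cdot(B[F_n]h_n)$, we see that $h$
solves the linearized equation \eqref{linear} in distributions. By Lemma
\ref{flux} and dominated convergence, $h$ satisfies \eqref{noflux}. Lemma
\ref{liouville} gives $h\equiv0$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{thmx} (II): lower bound in the far field}\label{seclow}

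We keep the notation of Section \ref{secup} and assume that $T<T_*$. This holds
upstream for every shock, and downstream when $\Ma^2>21/5$. Let $q_*<1/T$ and
$J_*$ be as in \eqref{Jstar}, and fix $\delta\in(0,q_*)$. The difficulty is that
$g$ has no sign. We first bound its negative part by a barrier which, on a
suitable shell, is exponentially smaller than the contribution of the hot tail.

\step{Step 1: A positive supersolution.}
Take $q_0=\delta$. Choose $q_1\in(q_*,1/T)$ close to $q_*$, and then
$\rho'<\rho$ close to $\rho$, so that
$\rho J_*(\delta)<\rho'J(\delta)<\rho J_*(0)$. In other words,
\begin{equation}\label{gap}
2\sqrt{\rho J_*(\delta)}<\sigma<c_\pm .
\end{equation}
By Theorem \ref{thmx}(i), $\|g(x)\|\le Ce^{-\sigma\sqrt y}$. Since $Fg\ge Mg$,
\eqref{eqg} yields
\[
\cP g\ge-Ce^{-\sigma\sqrt y}\lr v^2M .
\]
By Lemma \ref{super} and \eqref{Phisize}, $g+C_2\Phi$ is therefore a
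supersolution of $\cP$ in $\{y>L,\ r>K\}$ for all large $C_2$. For large $C_2$
it is also nonnegative on the boundary. On $y=L$ this follows from $g\ge-M$ and
$q_1<1/T$, and on $r=K$ from the bound on $\|g(x)\|$. Lemma \ref{comparison}
gives $g+C_2\Phi\ge0$. Hence
\begin{equation}\label{defG}
G:=g+2C_2\Phi\ge C_2\Phi
\end{equation}
is a positive supersolution of $\cP$ in that region.

\step{Step 2: A barrier along the optimal path.}
Let $Y=R^4$ be large. Put
\[
p=R^{-2}\sqrt{\rho J_*(\delta)},\qquad Y_1=YJ_*(\delta/2)/J_*(\delta)>Y .
\]
For $0\le y\le Y_1$ define $q(y)\in[\delta/2,q_*]$ and $\cE(y)$ by
\[
\rho J_*(q(y))=p^2y,\qquad p\,\cE=\rho q(1-Tq).
\]
Then $q(0)=q_*$, $q(Y)=\delta$ and $cR^2\le\cE\le CR^2$. Differentiating gives
\begin{equation}\label{char}
q'=-p/\cE,\qquad \cE'=-\rho(1-2Tq)/\cE .
\end{equation}
Let $\theta\in[0,\pi]$ be the angle between $w$ and $\pm e_1$, and let
$z=(E-\cE(y))/R^2$. On
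\[
\cD=\{L'\le y\le Y_1,\ \cE(y)/2\le E\le2\cE(y)\}
\]
consider
\[
W=q(y)E+2py+\frac\Lambda2R^2z^2+\frac{\vep y}{R^2}
+\frac{\Lambda'}{R^6}\big((y-Y)^+\big)^2+P,\qquad P=\frac\kappa2r\theta^2 .
\]
The parameters are chosen in the order $\Lambda,\Lambda',\kappa$, then
$\vep\in(0,1)$, then $L'\ge L$, and finally $R$.

Away from $\theta=\pi$ we have $|\omega\wedge\na P|=\kappa\theta$,
$|\na P|\le C\kappa$ and $D^2P\le(C\kappa/r)I$. On $\theta=\pi$, case (b) of
Lemma \ref{touching} holds. In Lemma \ref{hamiltonian} we now have
$\beta=q+\Lambda z$. By \eqref{char},
\[
\pa_yW=p\Big(2-\frac E\cE\Big)+\frac{\Lambda z\rho(1-2Tq)}{\cE}
+\frac{\vep}{R^2}+\frac{2\Lambda'(y-Y)^+}{R^6}=O(R^{-2}).
\]
Hence $rv_1\pa_xW\ge2E\pa_yW-C'\theta^2-O(1/R)$, where $C'$ depends on $\Lambda$
and $\Lambda'$ but not on $\kappa$. Furthermore
\[
\rho\beta(1-T\beta)=p\,\cE+\Lambda z\rho(1-2Tq)-\rho T\Lambda^2z^2 ,
\]
so that
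\begin{align*}
E\pa_yW-\rho\beta(1-T\beta)
&\ge-\frac{p(E-\cE)^2}{\cE}+\Lambda z\rho(1-2Tq)\frac{E-\cE}{\cE}
+\rho T\Lambda^2z^2+\frac{\vep E}{R^2}\\
&\ge(\rho T\Lambda^2-C\Lambda-C)z^2+c\vep .
\end{align*}
We take $\Lambda$ so large that the bracket is nonnegative, and we take $\kappa$
with $\rho\kappa^2\ge C'$. Then \eqref{Hlower} gives
\[
\cH[W]\ge2c\vep-C\err_\pm>0
\]
in $\cD$ away from $\theta=\pi$, provided that $L'$ and then $R$ are large.

\step{Step 3: Boundary values.}
By \eqref{defG} and \eqref{Phisize}, $-\log G\le C_3R^2$ in $\cD$, with $C_3$
independent of the parameters of Step 2. Every term of $W$ is nonnegative. So if
$\Lambda$ and $\Lambda'$ were taken large enough, $-\log G\le W$ on the faces
$E=\cE/2$, $E=2\cE$ and $y=Y_1$.

On the face $y=L'$ we use the lower bound of Theorem \ref{thmv}. Since
$q_*<1/T$, for $R$ large it gives
\[
G\ge F-M\ge\tfrac12F\ge e^{-q_*E-\vep R^2}.
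\]
Also $W\ge q(L')E\ge q_*E-\vep R^2$ there, for $R$ large. Lemma \ref{touching}
now shows that
\[
-\log G\le W+2\vep R^2\qquad\text{in }\cD .
\]

\step{Step 4: Conclusion.}
Take $y=Y$ and $|E-\cE(Y)|\le1$. For $R$ large,
$W\le\delta E+2pY+2\vep R^2$ on this shell, and so
\[
G\ge\exp\Big(-\delta E-\big(2\sqrt{\rho J_*(\delta)}+4\vep\big)\sqrt Y\Big).
\]
By \eqref{Phisize}, $\Phi\le e^{-\delta E-\sigma\sqrt Y}$. In view of
\eqref{gap}, if $\vep$ is small then $2C_2\Phi\le G/2$ on the shell for $Y$
large. Thus $g\ge G/2$ there. The shell has volume at least $1$, and
$\delta\cE(Y)=\delta^2(1-T\delta)\sqrt{\rho Y/J_*(\delta)}$. Letting
$Y\to\infty$ and then $\vep\to0$, we obtain for every Lebesgue norm in $v$
\[
\liminf_{y\to\infty}\frac{\log\|g(x)\|_{L^p_v}}{\sqrt y}
\ge-2\sqrt{\rho J_*(\delta)}-\delta^2\sqrt{\rho/J_*(\delta)} .
\]
The right-hand side tends to $-c_\pm$ as $\delta\to0$. Together with part (i),
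this proves parts (ii) and (iii) of Theorem \ref{thmx}. \qed

\section{Appendix}

\subsection{Two standard facts}

\begin{lem}[\cite{GIMV}]\label{holder}
Let $f$ be a bounded weak solution of
$\pa_tf+v\cdot\na_xf=\na\cdot(\bar A\na f)+\bar B\cdot\na f+\bar S$ in a bounded
open set. Assume that $\Lambda^{-1}I\le\bar A\le\Lambda I$,
$|\bar B|\le\Lambda$ and $\bar S\in L^\infty$. Then on each compact subset
$\|f\|_{C^\gamma}\le C(\|f\|_{L^\infty}+\|\bar S\|_{L^\infty})$, where
$\gamma>0$ and $C$ depend only on $\Lambda$ and the two sets.
\end{lem}

We apply this to functions independent of $t,x_2,x_3$, using
$Q(G,f)=\na\cdot(A[G]\na f)-B[G]\cdot\na f+8\pi Gf$. Let
$\mathcal N=\operatorname{span}\{1,v_1,v_2,v_3,|v|^2\}$.

\begin{lem}\label{flux}
A shock profile satisfies $\int v_1\varphi\,(F(x)-M_\pm)\,dv=0$ for all
$\varphi\in\mathcal N$ and all $x$.
\end{lem}

\begin{proof}
For $\varphi\in C_c^\infty(\R^3)$,
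\[
\frac d{dx}\int v_1\varphi F\,dv
=\int F\big(A[F]:D^2\varphi+2B[F]\cdot\na\varphi\big)\,dv .
\]
Since $\|F(x)\|$ is bounded, this extends to $\varphi\in\mathcal N$ by
truncation. For such $\varphi$ the right-hand side vanishes after symmetrizing
in $v$ and $v_*$. Now let $x\to\pm\infty$.
\end{proof}

\subsection{A Liouville lemma for the linearized equation}

\begin{lem}\label{liouville}
Let $M=M_\pm$. Let $h$ be continuous on $\R\times\R^3$, with
$|h|\le C\lr v^{-7}$. Suppose that
\begin{equation}\label{linear}
v_1\pa_xh=Q(M,h)+Q(h,M)
\end{equation}
in distributions, and that
\begin{equation}\label{noflux}
\int v_1\varphi\,h(x,v)\,dv=0\qquad\text{for all }x\in\R,\ \varphi\in\mathcal N .
\end{equation}
Then $h\equiv0$.
\end{lem}

\begin{proof}
\step{Step 1: Regularity and Gaussian decay.}
After mollifying in $x$, we may assume that all $x$-derivatives of $h$ satisfy
the same hypotheses. For fixed $x$, \eqref{linear} is an elliptic equation in
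$v$ whose principal part $A[M]:D^2$ has smooth coefficients. By the interior
$W^{2,p}$ and Schauder estimates, $h$ is $C^2$.

Take the centre $u=u_\pm$ and $\Psi=e^{-3E/(4T)}$. By \eqref{Hexact} with $M$ in
place of $F$, we have $-A[M]:D^2\Psi\ge cr^{-1}\Psi$ for large $r$. Since
$|Q(h,M)|\le C\lr v^2M$, Lemma \ref{comparison} applies to $C\Psi\pm h$, and
likewise to $C\Psi\pm\pa_xh$. Hence $|h|+|\pa_xh|\le C\Psi$. The ellipticity
constants of $A[M]$ degenerate only polynomially in $r$. So interior estimates
give $|\na h|\le Ce^{-2E/(3T)}$, and $h(x,\cdot)$ is bounded in
$C^{1,1/2}_{\rm loc}$, uniformly in $x$.

\step{Step 2: The entropy identity.}
These bounds allow us to multiply \eqref{linear} by $h/M$ and integrate by
parts. With $\phi=h/M$ and $\mathcal J(x)=\int v_1h^2M^{-1}dv$, we get
\[
-\mathcal J'(x)=\mathfrak D(h(x)):=
\iint a(v-v_*)(\na\phi-\na\phi_*)\cdot(\na\phi-\na\phi_*)\,MM_*\,dv\,dv_* .
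\]
It is classical that $\mathfrak D(h)=0$ exactly when $\phi\in\mathcal N$
\cite{Guo}. Relative to the scalar product of $L^2(M\,dv)$, the bilinear form
$\int v_1\varphi\varphi'M\,dv$ on $\mathcal N$ has the eigenvalues $u,u,u$ and
$u\pm\sqrt{5T/3}$. None of them vanishes at an end state of a shock. Therefore
\begin{equation}\label{kernel}
\mathfrak D(h)=0\ \text{ and }\ \eqref{noflux}\quad\Longrightarrow\quad h=0 .
\end{equation}

Since $\mathcal J$ is bounded and monotone, there is a sequence $x_n\to+\infty$
with $\mathfrak D(h(x_n))\to0$. By Step 1, a subsequence of $h(x_n)$ converges
in $C^1_{\rm loc}$, and it is dominated by $C\Psi$. By Fatou's lemma and
\eqref{kernel}, the limit is zero. Hence $\mathcal J(+\infty)=0$. In the same
way $\mathcal J(-\infty)=0$. So $\mathfrak D(h(x))=0$ for all $x$, and
\eqref{kernel} gives $h\equiv0$.
\end{proof}

\end{document}
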